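\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}\,}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tr}{^{\mathsf{T}}}
\newcommand{\Cor}{C_n^{(or)}}
\DeclareMathOperator{\Cop}{Cop}
\DeclareMathOperator{\trace}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[The smoothness needed for oracle copula estimation]{The smoothness needed for oracle copula estimation in multivariate nonparametric time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the copula of the innovations of a multivariate time series whose conditional means and variances are unknown $s$-H\"older functions of a $d$-dimensional covariate. Neumeyer, Omelka and Hudecov\'a showed that, for $s>3d/2$ and fast enough mixing, this copula can be estimated as well as if the innovations were observed. We find the exact range of $s$ in which this is possible. If the distribution function of the innovations has smoothness $r\ge2$, the condition is $s>\max\{d/(2r-2),\,d/4\}$. For $s>d/2$ the empirical copula of recursive residuals suffices, and neither mixing nor stationarity nor a covariate density is needed. A single bias-corrected estimator, which does not use $s$ or $r$, covers the whole range under any polynomial mixing rate. Outside this range no estimator is uniformly $\sqrt n$-consistent, even for independent data with a uniform covariate.
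\end{abstract}

\maketitle

\section{Introduction}

Questions about the joint risk of several time series often concern the dependence that remains once the predictable part of each series has been removed. A common nonparametric description is
\begin{equation}\label{model}
Y_{ji}=m_j(X_i)+\sigma_j(X_i)\,\eps_{ji},\qquad i=1,\dots,n,
\end{equation}
where $j$ numbers the series, the covariate $X_i\in\RR^d$ may contain lagged responses, and the innovation vectors $\eps_i$ are i.i.d. By Sklar's theorem the remaining dependence is described by the copula $C$ of $\eps_i$. An oracle who sees the innovations would estimate $C$ by their empirical copula $\Cor$. We call an estimator \emph{oracle equivalent} if its uniform distance from $\Cor$ is $o_P(n^{-1/2})$.

Neumeyer, Omelka and Hudecov\'a (2019, Theorem~1), cited below as NOH, proved that the empirical copula of local polynomial residuals is oracle equivalent. They assume mixing coefficients $\beta_i=O(i^{-b})$ with $b>d+3$, a smooth covariate density, an undersmoothing bandwidth, and a twice differentiable innovation distribution function. Their bandwidth conditions can be met only if $m_j$ and $\sigma_j$ have smoothness $s>3d/2+d/(b-1)$.

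We show that the smoothness which is really needed depends on the smoothness $r\ge2$ of the innovation distribution function. Oracle equivalence can be achieved if and only if
\begin{equation}\label{threshold}
s>s^*(r)=\max\Big\{\frac{d}{2r-2},\ \frac d4\Big\}.
\end{equation}
Under the condition of NOH on the innovations, which corresponds to $r=2$, the threshold is thus $d/2$. We reach it without any assumption on the serial dependence of the covariates. One more derivative of the innovation distribution lowers the threshold to $d/4$, and further derivatives do not help. For instance, with $d=3$ and normal innovations, Lipschitz functions $m_j,\sigma_j$ suffice, whereas NOH need smoothness $s\ge5$.

Oracle equivalence was first observed for parametric marginal models; see Chen and Fan (2006) and Chan et al.\ (2009). For nonparametric margins and independent data it is due to Gijbels et al.\ (2015) and Portier and Segers (2018). The condition $s>3d/2$ goes back to M\"uller et al.\ (2009). The closest later work known to us is Neumeyer and Omelka (2023). They allow the first-order effect of the residuals to vanish more slowly than $n^{-1/2}$, but assume asymptotic equicontinuity over a class containing the estimated transformations. For H\"older balls the usual bracketing argument provides this only when $s>d$. The number $d/4$ is known as the $\sqrt n$-threshold for estimating residual variances and covariances from independent data; see Robins et al.\ (2009), Newey and Robins (2018), Shen et al.\ (2020), McClean et al.\ (2024), and, for the rates below the threshold, Aronow and Lopatto (2026) and Dobriban et al.\ (2026). We borrow double cross-fitting from this literature. The obstruction at $d/(2r-2)$ is of a different kind and does not arise for second moments.

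Section~\ref{sec:main} contains the results. Subsection~\ref{sec:rec} treats recursive residuals, Subsection~\ref{sec:corr} the bias-corrected estimator, and Subsection~\ref{sec:low} the lower bounds. Appendices A--C contain the proofs and Appendix~D two auxiliary lemmas.

\section{Main results}\label{sec:main}

We consider two series, $j=1,2$; more series change only the notation. Let $\mathcal F_{i-1}$ be generated by $X_l$, $l\le i$, and $\eps_l$, $l<i$. Throughout, $\eps_i$ is independent of $\mathcal F_{i-1}$ (this is how we read the independence assumption of NOH). Its distribution function is $F$, and the margins $F_1,F_2$ have mean zero and variance one. A variable with index $i$ is \emph{predictable} if it is $\mathcal F_{i-1}$-measurable.

We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|$ for the supremum norm. The H\"older norm $\|f\|_s$ is the maximum of the supremum norms of the derivatives of order less than $s$ and of the $(s+1-\lceil s\rceil)$-H\"older seminorms of the derivatives of order $\lceil s\rceil-1$. Let $H$ be a linear combination of bivariate empirical distribution functions whose coefficients sum to one, with margins $H_1,H_2$. We put
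\[
\Cop(H)(u_1,u_2)=H\big(H_1^{-1}(u_1),H_2^{-1}(u_2)\big),\qquad H_j^{-1}(u)=\inf\{y:H_j(y)\ge u\}.
\]
Thus $\Cor=\Cop(F_n)$, where $F_n$ is the empirical distribution function of $\eps_1,\dots,\eps_n$.

Fix an integer $p\ge d/2$, a sequence $\pi_n\to0$, and cubes $J_n=[-c_n,c_n]^d$, where $c_n\ge1$ is bounded by a power of $\log n$. Put
\[
\Lambda=\exp\sqrt{\log n}.
\]
This sequence grows faster than every power of $\log n$ and more slowly than every power of $n$. The \emph{cells of level} $q$ are the $2^{qd}$ congruent cubes that partition $J_n$. For a cell $A$, let $\psi_A(x)$ be the vector of all monomials of degree at most $p$ in the coordinates that map $A$ onto the unit cube. We divide it by the square root of its length and set it to zero outside $A$, so that $|\psi_A|\le\ind_A$.

Let $T_i=(Y_{1i},Y_{1i}^2,Y_{2i},Y_{2i}^2)\tr$ and $\mu=(m_1,m_1^2+\sigma_1^2,m_2,m_2^2+\sigma_2^2)\tr$. An estimate $\widehat\mu_i$ of $\mu(X_i)$ gives
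\[
\widehat m_{ji}=\widehat\mu_{i,2j-1},\qquad
\widehat\sigma_{ji}^2=\max\{\widehat\mu_{i,2j}-\widehat m_{ji}^2,\,1/n\},\qquad
\widehat\eps_{ji}=(Y_{ji}-\widehat m_{ji})/\widehat\sigma_{ji}.
\]
For weights $w_i\in\{0,1\}$ with $W_n=\sum_iw_i$, define
\begin{equation}\label{Fhat}
\widehat F(z)=\frac1{W_n}\sum_{i=1}^nw_i\,\ind\{\widehat\eps_{1i}\le z_1,\widehat\eps_{2i}\le z_2\}.
\end{equation}
For $\theta=(a_1,b_1,a_2,b_2)\tr$ let $\tau_\theta z=\big(a_1+(1+b_1)z_1,\ a_2+(1+b_2)z_2\big)$. Then $\widehat\eps_i\le z$ if and only if $\eps_i\le\tau_{\theta_i}z$, where $\theta_i$ has the entries
\[
a_{ji}=\frac{\widehat m_{ji}-m_j(X_i)}{\sigma_j(X_i)},\qquad b_{ji}=\frac{\widehat\sigma_{ji}}{\sigma_j(X_i)}-1 .
\]
All definitions are meant for large $n$. Where one of them makes no sense, the estimator may be chosen arbitrarily.

\subsection{Empirical copula of recursive residuals}\label{sec:rec}

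Take the largest level $q$ with $2^{qd}\le\sqrt n/\Lambda^3$, and let $w_i=\ind\{X_i\in J_n\}$. If $X_i$ lies in the cell $A$ of this level, estimate $\mu(X_i)$ by ridge regression on the past:
\[
\widehat\mu_i=\Big(\sum_{l<i}T_l\,\psi_A(X_l)\tr\Big)\Big(I+\sum_{l<i}\psi_A(X_l)\psi_A(X_l)\tr\Big)^{-1}\psi_A(X_i).
\]
Put $\widetilde C_n=\Cop(\widehat F)$.

\subsubsection*{Regularity assumptions}
Let $s>0$, $r\ge2$, $B\ge1$ and $M_n=B(\log n)^B$.
\begin{itemize}
\item[$\mathbf{(F_r)}$] $\E\eps_{ji}^4\le B$. For every $z\in\RR^2$ the function $\theta\mapsto F(\tau_\theta z)$ on $[-\frac12,\frac12]^4$ has H\"older norm $\|\cdot\|_r$ at most $B$.
\item[$\mathbf{(m\sigma_s)}$] On $J_n$, each of $\|m_j\|_s$, $\|\sigma_j\|_s$ and $\|1/\sigma_j\|$ is at most $M_n$.
\item[$\mathbf{(J)}$] $n^{-1}\sum_{i=1}^n\PP(X_i\notin J_n)\le\pi_n$.
\end{itemize}
Let $\mathcal P_n(s,r,B)$ be the class of laws satisfying these assumptions. A statement holds \emph{uniformly} over such classes if it holds along every sequence of laws taken from them.

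\begin{remark}
For integer $r$, the smoothness condition in $\mathbf{(F_r)}$ holds for some $B$ if the functions $\partial_1^{k}\partial_2^{r-k}F(y)(1+|y_1|)^{k}(1+|y_2|)^{r-k}$, $0\le k\le r$, are bounded. Indeed, this bounds the derivatives of order $r$ in $\theta$, and the lower ones follow by interpolation. Nondegenerate normal laws satisfy it for every $r$. For $r=2$ it is the first half of assumption $\mathbf{(F_\eps)}$ of NOH. The logarithmic growth allowed in $\mathbf{(m\sigma_s)}$ is also theirs. Hence their assumptions imply all of ours, including $\mathbf{(\beta)}$ below, with $r=2$ and some $s>3d/2$.
\end{remark}

\begin{theorem}\label{thm1}
Let $s>d/2$. For every $B$, uniformly over $\mathcal P_n(s,2,B)$,
\[
\sqrt n\,\big\|\widetilde C_n-\Cor\big\|=o_P(1).
\]
\end{theorem}

Suppose $F$ is fixed and $C$ satisfies the derivative condition of Segers (2012). Then $\sqrt n(\widetilde C_n-C)$ has the same Gaussian limit as the ordinary empirical copula process, and so do its Hadamard differentiable functionals. The same holds for the next estimator whenever it is oracle equivalent.

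\subsection{Bias-corrected copula estimation}\label{sec:corr}

A common change of location and scale does not affect a copula. Therefore only the spread of the errors $\theta_i$ matters, which is measured by
\[
V=\frac1{W_n}\sum_iw_i(\theta_i-\bar\theta)(\theta_i-\bar\theta)\tr,\qquad \bar\theta=\frac1{W_n}\sum_iw_i\theta_i .
\]
Let $\widehat V$ be a positive semidefinite estimate of $V$, and let $\vartheta_1,\dots,\vartheta_4$ be the columns of $\widehat V^{1/2}$. In the spirit of simulation--extrapolation (Cook and Stefanski, 1994), we add the same amount of spread once more and subtract its effect:
\begin{equation}\label{corr}
\widehat F^{c}(z)=\widehat F(z)-\sum_{l=1}^4\Big\{\tfrac12\widehat F(\tau_{\vartheta_l}z)+\tfrac12\widehat F(\tau_{-\vartheta_l}z)-\widehat F(z)\Big\},
\qquad \widehat C_n=\Cop(\widehat F^{c}).
\end{equation}
It remains to specify $\widehat\mu_i$, $w_i$ and $\widehat V$.

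\subsubsection*{Blocks}
Let $L=\lceil\Lambda^3\rceil$ and $\ell=\lfloor n/\Lambda^4\rfloor$. The training blocks are $\{2(t-1)\ell+1,\dots,(2t-1)\ell\}$ for $t=1,\dots,3L$. For $\nu=0,1,2$, \emph{family} $\nu$ consists of the blocks with $\nu L<t\le(\nu+1)L$. The \emph{main sample} is $\{6L\ell+1,\dots,n\}$. Put $k_q=\ell\,2^{-qd}$, and let $Q$ be the largest level with $k_Q\ge\Lambda^{10}$.

For a cell $A$ of level $q\le Q$, let $I_{tA}$ consist of the first $\lfloor\Lambda k_q\rfloor$ indices $i$ of block $t$ with $X_i\in A$, or of all of them if there are fewer. Define
\[
G_{tA}=\frac1{k_q}\sum_{i\in I_{tA}}\psi_A(X_i)\psi_A(X_i)\tr,\qquad
U_{tA}=\frac1{k_q}\sum_{i\in I_{tA}}\psi_A(X_i)T_i\tr .
\]
Note that $0\preceq G_{tA}\preceq\Lambda I$. Block $t$ is \emph{good} for $A$ if $G_{tA}\succeq\Lambda^{-1}I$. A cell is \emph{accepted} if at least $3L/4$ blocks of family $0$ are good for it. A point of $J_n$ is accepted if its cells of levels $0,\dots,Q$ are all accepted.

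Put $w_i=1$ if $i$ belongs to the main sample, $X_i$ is accepted, and $i$ is among the first $k^*=\lfloor\Lambda n2^{-Qd}\rfloor$ visits of the main sample to the level-$Q$ cell of $X_i$. Otherwise put $w_i=0$.

\subsubsection*{Pilot estimator}
Let $x$ be an accepted point with level-$q$ cell $A$. Let $\widehat\mu^{q}(x)$ be the coordinatewise median of $U_{tA}\tr G_{tA}^{-1}\psi_A(x)$ over the good blocks of family $0$. Following Lepski (1990), let $\widehat q(x)$ be the smallest $q$ such that
\[
|\widehat\mu^{q}(x)-\widehat\mu^{q'}(x)|_\infty\le4\Lambda^3k_{q'}^{-1/2}\qquad\text{for all }q<q'\le Q .
\]
Put $\widehat\mu_i=\widehat\mu^{\widehat q(X_i)}(X_i)$. This defines $\widehat F$ through \eqref{Fhat}.

\subsubsection*{Estimator of $V$}
For $\nu=1,2$ and $x$ in a cell $A$ of level $Q$, put
\[
\widetilde\mu^{(\nu)}(x)=\frac1\Lambda\sum_{t=\nu L+1}^{(\nu+1)L}U_{tA}\tr\,\Pi_{tA}\,\psi_A(x),\qquad
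\Pi_{\nu L+1,A}=I,\quad \Pi_{t+1,A}=\Big(I-\frac{G_{tA}}{\Lambda}\Big)\Pi_{tA},
\]
where the recursion is run separately in each family. These estimators are strongly undersmoothed. Their weights are predictable, as in the decorrelation method of Deshpande et al.\ (2018). This avoids the bias that least squares has in an autoregression.

Let $D_i$ be block diagonal with the blocks
$\left(\begin{smallmatrix}1/\widehat\sigma_{ji}&0\\-\widehat m_{ji}/\widehat\sigma_{ji}^2&1/(2\widehat\sigma_{ji}^2)\end{smallmatrix}\right)$, $j=1,2$, and put
\[
Z_i=D_i(T_i-\widehat\mu_i),\qquad g_i^{(\nu)}=D_i\big(\widetilde\mu^{(\nu)}(X_i)-\widehat\mu_i\big),\qquad \bar Z=\frac1{W_n}\sum_iw_iZ_i .
\]
Finally, $\widehat V$ is the symmetric positive semidefinite matrix nearest to
\begin{equation}\label{Vhat}
\frac1{W_n}\sum_iw_i\Big\{Z_i(g_i^{(2)})\tr+g_i^{(1)}Z_i\tr-g_i^{(1)}(g_i^{(2)})\tr\Big\}-\bar Z\bar Z\tr .
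\end{equation}
The sum in \eqref{Vhat} is a double cross-fit estimator in the sense of Newey and Robins (2018).

\subsubsection*{Regularity assumptions}
Let $\mathcal P_n^\beta(s,r,B)$ consist of the laws in $\mathcal P_n(s,r,B)$ that also satisfy the following condition.
\begin{itemize}
\item[$\mathbf{(\beta)}$] $(X_i,Y_{1i},Y_{2i})_{i\in\mathbb Z}$ is strictly stationary and absolutely regular with $\beta_i\le B\,i^{-1/B}$, and $X_1$ has a density bounded by $B$.
\end{itemize}
The density need not be continuous or bounded away from zero.

\begin{theorem}\label{thm2}
Let $0<s\le p+1$ and $2\le r\le3$. For every $B$ and every $\gamma>0$, uniformly over $\mathcal P_n^\beta(s,r,B)$,
\[
\big\|\widehat C_n-\Cor\big\|=o_P(n^{-1/2})+O_P\big(n^{-rs/(2s+d)+\gamma}+n^{-2s/d+\gamma}\big).
\]
\end{theorem}

\subsection{Lower bounds}\label{sec:low}

Let $\mathcal Q(s,r,R)$ be the following class of laws. The observations are i.i.d., $X_i$ is uniform on $[0,1]^d$, and $\|m_j\|_s\le R$ on $\RR^d$. Each $\sigma_j$ is a constant in $[\frac12,1]$, and $F_1,F_2$ are standard normal. Finally, $\mathbf{(F_r)}$ holds with a sufficiently large constant that depends only on $r$.

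\begin{theorem}\label{thm3}
Let $s>0$ and $r\ge2$, and let $R=R_n\ge1$ be bounded by a power of $\log n$. There is $c>0$ such that every estimator $\check C_n$ satisfies
\[
\liminf_{n\to\infty}\ \sup_{\mathcal Q(s,r,R)}\PP\Big(\big|\check C_n(\tfrac12,\tfrac12)-C(\tfrac12,\tfrac12)\big|\ge c\,\epsilon_n\Big)\ge\frac14
\]
for each of the two sequences
\[
\text{\rm(a)}\ \ \epsilon_n=\Big(\frac{R^{d/(2s+d)}\,n^{-s/(2s+d)}}{\log^3n}\Big)^{r},\qquad
\text{\rm(b)}\ \ \epsilon_n=\min\big\{R^{2d/(4s+d)}n^{-4s/(4s+d)},\ n^{-1/3}\big\}.
\]
{\rm(c)} Moreover, no estimator is oracle equivalent uniformly over $\mathcal Q(d/4,r,1)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $r\ge2$. If $s>s^*(r)$, then $\widehat C_n$ is oracle equivalent uniformly over $\mathcal P_n^\beta(s,r,B)$ for every $B$. If $s\le s^*(r)$ and $B$ is large, then no estimator is $\sqrt n$-consistent uniformly over this class. In particular, none is uniformly oracle equivalent.
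\end{corollary}

\begin{proof}
Up to a change of $B$, the classes decrease in $s$ and in $r$. For the first claim we may therefore assume $s\le p+1$ and $r\le3$. The inequality $rs/(2s+d)>1/2$ is equivalent to $s>d/(2r-2)$, and $2s/d>1/2$ is equivalent to $s>d/4$. So Theorem~\ref{thm2} applies. For the second claim let $R$ be a large power of $\log n$. Then $\sqrt n\,\epsilon_n\to\infty$ in (a) or in (b), and $\mathcal Q(s,r,R)\subset\mathcal P_n^\beta(s,r,B)$ for large $B$. The oracle itself is uniformly $\sqrt n$-consistent.
\end{proof}

Theorems~\ref{thm2} and~\ref{thm3} also give the minimax rate $n^{-rs/(2s+d)+o(1)}$ in the supremum norm when $2\le r\le3$ and $(r-2)d/4\le s\le s^*(r)$. For $r=2$ this covers every $s$ up to the threshold.

\begin{remark}
The results have the following limits. Our estimators differ from that of NOH, and we claim nothing new about in-sample local polynomial residuals. The tuning is chosen for the proofs and is not meant for moderate samples. The logarithmic growth of $M_n$ enters the negative part of Corollary~\ref{cor} only at $s=s^*(r)$. If the H\"older norms are required to stay bounded, oracle equivalence still fails for $s<s^*(r)$ and, by (c), for $s=d/4$. In that setting we leave the single point $s=d/(2r-2)$, $2\le r<3$, undecided.
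\end{remark}

\renewcommand{\theequation}{A\arabic{equation}}\setcounter{equation}{0}
\section*{Appendix A - Proof of Theorem~\ref{thm1}}

In all proofs $n$ is large, and $K$ and $c$ denote positive constants that do not depend on $n$ or on the law within the class. We write $a\lesssim b$ for $a\le K(\log n)^Kb$. Put $\eta=\Lambda^{-1/2}$.

\subsection*{A1: A reduction common to both estimators}

\begin{proposition}\label{prop}
Assume $\mathbf{(F_r)}$ with $2\le r\le3$. Let $w_i$ and $\theta_i$ be predictable with $W_n/n\to1$ in probability, and let $\widehat V$ be any random positive semidefinite matrix. Suppose that $\max_iw_i|\theta_i|\le\eta$ and $|\widehat V|\le\eta^2$ with probability tending to one. Then, with $\varrho=W_n^{-1}\sum_iw_i|\theta_i|^r$,
\begin{equation}\label{red}
\big\|\widehat F^c-F_n\circ\tau_{\bar\theta}\big\|\le K\big(\varrho+|\widehat V-V|\big)+o_P(n^{-1/2}).
\end{equation}
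\end{proposition}

The function $F_n\circ\tau_{\bar\theta}$ is the empirical distribution function of the points $\tau_{\bar\theta}^{-1}\eps_i$. These have the same ranks as the $\eps_i$, so $\Cop(F_n\circ\tau_{\bar\theta})=\Cor$. By Lemma~\ref{lemcop}, the bound \eqref{red} therefore also holds for $\|\Cop(\widehat F^c)-\Cor\|$.

\begin{proof}
Replacing $\theta_i$ by $\theta_i\ind\{|\theta_i|\le\eta\}$, we may assume that $|\theta_i|\le\eta$ always. Letting one coordinate of $z$ tend to infinity in $\mathbf{(F_r)}$ gives
\begin{equation}\label{lip}
\sup_y\big|F_j(a+(1+b)y)-F_j(y)\big|\le K(|a|+|b|),\qquad |a|,|b|\le\tfrac12 .
\end{equation}
In particular $F_j$ is Lipschitz, and there are almost surely no ties. Put $\alpha_n=F_n-F$ and $\bar F(z)=W_n^{-1}\sum_iw_iF(\tau_{\theta_i}z)$.

\emph{Step 1: removing $\theta_i$ from the stochastic term.} Let
\[
S(z)=\sum_iw_i\big[\ind\{\eps_i\le\tau_{\theta_i}z\}-F(\tau_{\theta_i}z)\big],
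\]
and let $S_0$ be the same sum with all $\theta_i=0$. Divide each axis at the multiples of $1/n$ in $[-n,n]$. This produces $O(n^4)$ rectangles, some of them unbounded. Let $z$ lie in the rectangle with lower corner $z^-$ and upper corner $z^+$. By \eqref{lip} and Chebyshev's inequality, $F(\tau_{\theta_i}z^+)-F(\tau_{\theta_i}z^-)\le K/n$. Monotonicity gives $S(z^-)-K\le S(z)\le S(z^+)+K$, and likewise for $S_0$. Hence
\[
|S(z)-S_0(z)|\le K+\max_\pm|S(z^\pm)-S_0(z^\mp)| .
\]
Each difference on the right is a sum of $n$ martingale differences bounded by $2$. By \eqref{lip} their conditional variances are at most $K\eta$. The inequality of Freedman (1975) bounds the probability that such a sum exceeds $x$ in absolute value by $2\exp\{-x^2/(Kn\eta+4x/3)\}$. Take $x=\epsilon\sqrt n$. Since $\eta\log n\to0$, a union bound gives $\|S-S_0\|=o_P(\sqrt n)$.

\emph{Step 2: removing the weights.} Extend the innovations beyond $n$ by independent copies, with $w_i=0$ there. As $w_i$ is predictable, the innovations at the successive indices with $w_i=0$ are i.i.d.\ with law $F$. Let $N_k(z)$ be the sum of $\ind\{\eps_i\le z\}-F(z)$ over the first $k$ of these indices. Then $n\alpha_n-S_0=N_{n-W_n}$.

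The sequence $\|N_k\|$ is a submartingale. Quadrants form a VC class, so $\E\|N_k\|\le K\sqrt k$ (van der Vaart and Wellner, 1996, Section~2.14). Doob's inequality gives $\PP(\max_{k\le\epsilon n}\|N_k\|>x\sqrt n)\le K\sqrt\epsilon/x$. Since $n-W_n=o_P(n)$, we get $\|n\alpha_n-S_0\|=o_P(\sqrt n)$. Together with Step~1 and $\|\alpha_n\|=O_P(n^{-1/2})$, this yields
\begin{equation}\label{stoch}
\|\widehat F-\bar F-\alpha_n\|=o_P(n^{-1/2}).
\end{equation}

The empirical process of a VC class is asymptotically equicontinuous, uniformly in the underlying law (ibid., Section~2.8). So \eqref{lip} implies
\begin{equation}\label{osc}
\sup_{|\vartheta|\le\eta}\|\alpha_n\circ\tau_\vartheta-\alpha_n\|=o_P(n^{-1/2}).
\end{equation}
Let $\bar F^c$ be obtained from $\bar F$ by the operation \eqref{corr}. As $|\vartheta_l|\le\eta$ and $|\bar\theta|\le\eta$, \eqref{stoch} and \eqref{osc} give $\|\widehat F^c-\bar F^c-\alpha_n\circ\tau_{\bar\theta}\|=o_P(n^{-1/2})$.

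\emph{Step 3: the drift.} It remains to compare $\bar F^c$ with $F\circ\tau_{\bar\theta}$. By $\mathbf{(F_r)}$, uniformly in $z$,
\[
F(\tau_\theta z)=F(z)+h_z\tr\theta+\theta\tr H_z\theta+O(|\theta|^r),
\]
with bounded $h_z$ and $H_z$ (and $H_z=0$ if $r=2$). Averaging over $i$ and using $|\bar\theta|^r\le\varrho$, we get
\[
\bar F(z)=F(\tau_{\bar\theta}z)+\trace(H_zV)+O(\varrho).
\]
Next, $\tau_\theta\tau_\vartheta=\tau_{\theta+P_\theta\vartheta}$ with $P_\theta=\mathrm{diag}(1+b_1,1+b_1,1+b_2,1+b_2)$. Since $|\theta||\vartheta|^2\le|\theta|^3+|\vartheta|^3$ and $r\le3$,
\[
\tfrac12F(\tau_\theta\tau_\vartheta z)+\tfrac12F(\tau_\theta\tau_{-\vartheta}z)-F(\tau_\theta z)=\vartheta\tr H_z\vartheta+O(|\theta|^r+|\vartheta|^r).
\]
Average over $\theta=\theta_i$, sum over $\vartheta=\vartheta_l$, and use $\sum_l\vartheta_l\vartheta_l\tr=\widehat V$. This gives
\[
\bar F^c(z)=F(\tau_{\bar\theta}z)+\trace\big(H_z(V-\widehat V)\big)+O\big(\varrho+|\widehat V|^{r/2}\big).
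\]
By Jensen's inequality $|V|^{r/2}\le\varrho$. As $r\ge2$ and $|\widehat V-V|\le1$, it follows that $|\widehat V|^{r/2}\le K(\varrho+|\widehat V-V|)$. This proves \eqref{red}.
\end{proof}

\subsection*{A2: The recursive estimator}

We may assume $s\le p+1$. Put $\xi_i=T_i-\mu(X_i)$. On $\{X_i\in J_n\}$ we have $\E[\xi_i\mid\mathcal F_{i-1}]=0$ and $\E[|\xi_i|^2\mid\mathcal F_{i-1}]\lesssim1$. By Taylor's theorem, for each cell $A$ of level $q$ there is a matrix $\Gamma_A$ with
\begin{equation}\label{taylor}
|\Gamma_A|\lesssim1,\qquad \sup_{x\in A}|\mu(x)-\Gamma_A\tr\psi_A(x)|\lesssim2^{-qs}.
\end{equation}
Also, by $\mathbf{(m\sigma_s)}$,
\begin{equation}\label{thetamu}
|\theta_i|\lesssim|\widehat\mu_i-\mu(X_i)|\qquad\text{if }X_i\in J_n\text{ and }|\widehat\mu_i-\mu(X_i)|\le1/\Lambda .
\end{equation}

We use the classical recursion for least squares (Lai and Wei, 1982). Fix a cell $A$ and one coordinate of $T_i$, so that $\Gamma_A$ is a vector. Write $\psi_i=\psi_A(X_i)$ and
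\[
y_i=T_i-\Gamma_A\tr\psi_i,\quad G_i=I+\sum_{l<i}\psi_l\psi_l\tr,\quad
v_i=\sum_{l<i}\psi_ly_l-\Gamma_A,\quad u_i=\psi_i\tr G_i^{-1}\psi_i\le1 .
\]
The quantity $\Omega_i=v_i\tr G_i^{-1}v_i$ starts at $|\Gamma_A|^2$ and changes only when $X_i\in A$. In that case $\psi_i\tr G_i^{-1}v_i=\widehat\mu_i-\Gamma_A\tr\psi_i$, and the Sherman--Morrison formula gives
\[
\Omega_{i+1}-\Omega_i=y_i^2-\frac{(T_i-\widehat\mu_i)^2}{1+u_i}.
\]
The conditional expectation of the right-hand side is
\[
\frac{u_i}{1+u_i}\,\E[\xi_i^2\mid\mathcal F_{i-1}]+\big(\mu(X_i)-\Gamma_A\tr\psi_i\big)^2-\frac{(\widehat\mu_i-\mu(X_i))^2}{1+u_i}.
\]
We have $\Omega_{n+1}\ge0$ and $\sum_iu_i/(1+u_i)\le\sum_i\log(1+u_i)=\log\det G_{n+1}\le K\log n$. Summing over $i$, the cells and the coordinates, and using $s>d/2$, we obtain
\begin{equation}\label{regret}
\E\sum_iw_i|\widehat\mu_i-\mu(X_i)|^2\lesssim2^{qd}+n2^{-2qs}\lesssim\sqrt n/\Lambda^3 .
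\end{equation}

Let $w_i'=w_i\ind\{|\widehat\mu_i-\mu(X_i)|\le1/\Lambda\}$, which is predictable. By \eqref{regret}, $\E\sum_i(w_i-w_i')\lesssim\sqrt n/\Lambda$. By $\mathbf{(J)}$, $W_n/n\to1$ in probability. Hence replacing $w_i$ by $w_i'$ changes $\widehat F$ by $o_P(n^{-1/2})$ uniformly. By \eqref{thetamu} and \eqref{regret}, $\max_iw_i'|\theta_i|\le\eta$ and $\sum_iw_i'|\theta_i|^2=o_P(\sqrt n)$. Apply Proposition~\ref{prop} with the weights $w_i'$, $r=2$ and $\widehat V=0$, noting that $|V|\le\varrho$. Lemma~\ref{lemcop} completes the proof. \qed

\renewcommand{\theequation}{B\arabic{equation}}\setcounter{equation}{0}
\section*{Appendix B - Proof of Theorem~\ref{thm2}}

The weights $w_i$ and the errors $\theta_i$ are predictable (put $\theta_i=0$ if $w_i=0$). Let $\delta=\Lambda^3\ell^{-s/(2s+d)}=n^{-s/(2s+d)+o(1)}$. We shall prove that $W_n/n\to1$ in probability and that, with probability tending to one,
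\begin{equation}\label{goal}
\max_iw_i|\theta_i|\lesssim\delta,\qquad |\widehat V-V|\le n^{o(1)}\big(\delta^3+n^{-2s/d}\big)+o_P(n^{-1/2}).
\end{equation}
Then $|\widehat V|\le\eta^2$ with probability tending to one, and the theorem follows from Proposition~\ref{prop} and Lemma~\ref{lemcop}.

\subsection*{B1: Independent blocks}

These claims involve only the $3L$ training blocks and the main sample, which are separated by gaps of length $\ell$. By repeated use of the definition of $\beta_\ell$, their joint law is within total variation distance $3L\beta_\ell\to0$ of the product of their laws (as in Yu, 1994). We therefore work under the product law. Within each block and within the main sample, the $\xi_i$ remain martingale differences, also after conditioning on the other blocks.

For a cell $A$ of level $q$, \eqref{taylor} gives
\begin{equation}\label{dec}
U_{tA}=G_{tA}\Gamma_A+R_{tA}+\Xi_{tA},\qquad |R_{tA}|\lesssim\Lambda2^{-qs},\qquad
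\Xi_{tA}=\frac1{k_q}\sum_{i\in I_{tA}}\psi_A(X_i)\xi_i\tr .
\end{equation}
Membership in $I_{tA}$ is predictable, so $\E|\Xi_{tA}|^2\lesssim\Lambda/k_q$. There are at most $n$ cells of levels $0,\dots,Q$, and $Q\le K\log n$.

\subsection*{B2: Almost all observations are retained}

For a cell $A$ of level $q$ let $p_A=\PP(X_1\in A)$. Then $2^{qd}p_A\lesssim1$. Call $A$ \emph{heavy} if $2^{qd}p_A\ge(\log n)^{-2}$. The remaining cells, of all levels together, have probability at most $(Q+1)(\log n)^{-2}\to0$.

Put $\Sigma_A=2^{qd}\,\E\psi_A(X_1)\psi_A(X_1)\tr$. We claim that $\Sigma_A\succeq\lambda I$ for all heavy cells, where $1\le1/\lambda\lesssim1$. By Brudnyi and Ganzburg (1973), a polynomial $P$ of degree at most $p$ and a measurable set $E\subset[0,1]^d$ satisfy
\[
\sup_{[0,1]^d}|P|\le\big(4d/\mathrm{Leb}(E)\big)^p\sup_E|P| .
\]
For a unit vector $a$, the set $\{|a\tr\psi_A|\le y\}$ therefore takes up a fraction at most $Ky^{1/p}$ of $A$. Its probability, multiplied by $2^{qd}$, is $\lesssim y^{1/p}$. For a suitable negative power $y$ of $\log n$ this is at most $(\log n)^{-2}/2$. Then $a\tr\Sigma_Aa\ge y^2(\log n)^{-2}/2$, which proves the claim.

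With sums over the whole of block $t$, let
\[
\Delta_{tA}=\Big|\frac1{k_q}\sum_i\psi_A(X_i)\psi_A(X_i)\tr-\Sigma_A\Big|+\Big|\frac1{k_q}\sum_i\ind_A(X_i)-2^{qd}p_A\Big| .
\]
If $A$ is heavy and $\Delta_{tA}\le\lambda/2$, then $I_{tA}$ contains all visits of the block to $A$, and the block is good. Markov's inequality, applied twice, and Lemma~\ref{lemmix} with $\kappa=\lceil\Lambda\rceil$ give, for each level $q$,
\[
\sum_{A\text{ heavy}}p_A\,\PP(A\text{ is not accepted})\le\frac8\lambda\sum_Ap_A\,\E\Delta_{1A}\lesssim\beta_\kappa+\sqrt{\kappa/k_q}\lesssim\Lambda^{-1/B}+\Lambda^{-4}.
\]
Sum over $q$, use $\mathbf{(J)}$, and recall that the main sample is independent of family $0$. It follows that the expected number of its points that are not accepted is $o(n)$.

Let $N_A$ count the visits of the main sample to a cell $A$ of level $Q$. Since $\E N_A\le k^*$, the restriction to $k^*$ visits removes at most $\sum_A|N_A-\E N_A|$ points. By Lemma~\ref{lemmix} this sum has expectation at most $2n\beta_\kappa+(\kappa2^{Qd}n)^{1/2}=o(n)$. Finally $6L\ell=o(n)$. Thus $W_n/n\to1$ in probability.

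\subsection*{B3: The pilot estimator}

By Chebyshev's inequality, $\PP(|\Xi_{tA}|>\Lambda k_q^{-1/2})\le1/8$. Let $E_0$ be the event that, for every cell, this exceedance occurs in at most $L/4$ blocks of family $0$. Hoeffding's inequality gives $\PP(E_0)\ge1-ne^{-L/32}\to1$. On $E_0$, a majority of the good blocks of an accepted cell have no exceedance. By \eqref{dec}, for all accepted $x$ and all $q\le Q$,
\[
|\widehat\mu^q(x)-\mu(x)|_\infty\le\Lambda^3\big(k_q^{-1/2}+2^{-qs}\big).
\]
Let $q^*$ be the smallest level with $2^{-qs}\le k_q^{-1/2}$. Then $q^*\le Q$ and $k_{q^*}^{-1/2}\le K\ell^{-s/(2s+d)}$. For $q\ge q^*$ the last bound is at most $2\Lambda^3k_q^{-1/2}$. Hence $\widehat q(x)\le q^*$, and the error of the selected estimator is at most $6\Lambda^3k_{q^*}^{-1/2}\le K\delta$.

Put $g_i=D_i(\mu(X_i)-\widehat\mu_i)$. We have
\[
\widehat\sigma_{ji}^2-\sigma_j^2=(\widehat\mu_{i,2j}-\mu_{2j})-2\widehat m_{ji}(\widehat m_{ji}-m_j)+(\widehat m_{ji}-m_j)^2,
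\]
where the true functions are evaluated at $X_i$. So on $E_0$, for all $i$ with $w_i=1$,
\begin{equation}\label{lin}
|D_i|\lesssim1,\qquad |\theta_i|+|g_i|\lesssim\delta,\qquad |\theta_i+g_i|\lesssim\delta^2 .
\end{equation}
This proves the first half of \eqref{goal}.

\subsection*{B4: The undersmoothed estimators}

Fix $\nu\in\{1,2\}$ and consider the cells of level $Q$. Let $E_\nu$ be the event that every accepted cell has at least $L/4$ good blocks in family $\nu$. If a block is good for $A$ with probability less than $1/2$, then $A$ is accepted with probability at most $e^{-L/8}$. Otherwise family $\nu$ has fewer than $L/4$ good blocks for $A$ with probability at most $e^{-L/8}$. Hence $\PP(E_\nu)\to1$. Note that $E_\nu$ depends only on the families $0$ and $\nu$.

The matrices $\Pi_{tA}$ have operator norm at most one, and $G_{tA}\Pi_{tA}/\Lambda=\Pi_{tA}-\Pi_{t+1,A}$. Let $\Pi_A$ be the last matrix of the recursion. Inserting \eqref{dec} and telescoping, we get for $x\in A$
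\begin{align*}
\widetilde\mu^{(\nu)}(x)-\mu(x)&=H_A\tr\psi_A(x)+b^{(\nu)}(x),\qquad H_A=\frac1\Lambda\sum_t\Pi_{tA}\tr\,\Xi_{tA},\\
b^{(\nu)}(x)&=\Gamma_A\tr\psi_A(x)-\mu(x)-\Gamma_A\tr\Pi_A\psi_A(x)+\frac1\Lambda\sum_tR_{tA}\tr\Pi_{tA}\psi_A(x).
\end{align*}
On $E_\nu$ the operator norm of $\Pi_A$ is at most $(1-\Lambda^{-2})^{L/4}\le e^{-\Lambda/4}$ for accepted $A$. Since $2^{Qd}=n^{1-o(1)}$, on $E_\nu$ and for accepted $x$,
\begin{equation}\label{bias}
|b^{(\nu)}(x)|\lesssim\Lambda^32^{-Qs}+e^{-\Lambda/4}=n^{-s/d+o(1)}.
\end{equation}

The matrix $H_A$ depends only on family $\nu$. It is a sum of terms $v_{iA}\xi_i\tr$, where $v_{iA}$ is a predictable vector that vanishes unless $X_i\in A$. Therefore the entries of $H_A$ are centred, entries belonging to different cells are uncorrelated, and
\begin{equation}\label{noise}
\E|H_A|^2\lesssim\Lambda^{-2}L\,\Lambda/k_Q\lesssim\Lambda^{-8}.
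\end{equation}
Write $\zeta_i^{(\nu)}=H_A\tr\psi_A(X_i)$ for $X_i\in A$, and $b_i^{(\nu)}=b^{(\nu)}(X_i)$. Then
\[
e_i^{(\nu)}:=g_i^{(\nu)}-g_i=D_i\big(\zeta_i^{(\nu)}+b_i^{(\nu)}\big).
\]
As $X_i$ is independent of family $\nu$, \eqref{lin}--\eqref{noise} give
\begin{equation}\label{esq}
\E\big[w_i|e_i^{(\nu)}|^2\,\ind_{E_0\cap E_\nu}\big]\lesssim\Lambda^{-8}.
\end{equation}

\subsection*{B5: The estimator of $V$}

Since $Z_i=g_i+D_i\xi_i$, the expression in braces in \eqref{Vhat} equals
\begin{equation}\label{four}
g_ig_i\tr+D_i\xi_i(g_i^{(2)})\tr+g_i^{(1)}(D_i\xi_i)\tr-e_i^{(1)}(e_i^{(2)})\tr .
\end{equation}
Given the training blocks, the second and third terms, multiplied by $w_i$, are martingale differences. By \eqref{lin} and \eqref{esq}, the second moments of their sums over $E_0\cap E_1\cap E_2$ are $\lesssim n(\delta^2+\Lambda^{-8})$. So these sums are $o_P(\sqrt n)$.

Split the last term of \eqref{four} as
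\[
e_i^{(1)}(e_i^{(2)})\tr=D_ib_i^{(1)}(D_ib_i^{(2)})\tr+D_i\zeta_i^{(1)}(e_i^{(2)})\tr+D_ib_i^{(1)}(D_i\zeta_i^{(2)})\tr .
\]
By \eqref{bias} the first part is at most $n^{-2s/d+o(1)}$ in norm.

For the second part, condition on everything except family $1$ and work on $E_0\cap E_2$. Each entry of $\sum_iw_iD_i\zeta_i^{(1)}(e_i^{(2)})\tr$ has the form $\sum_A\trace(H_A\tr S_A)$. The matrices $S_A$ are now fixed, and $|S_A|\lesssim\sum_{i:X_i\in A}w_i|e_i^{(2)}|$. Each of these sums has at most $k^*\le K\Lambda^{15}$ nonzero terms. As the $H_A$ are uncorrelated, \eqref{noise} and the Cauchy--Schwarz inequality show that the conditional second moment of the entry is
\[
\lesssim\Lambda^{-8}\sum_A|S_A|^2\lesssim\Lambda^{7}\sum_iw_i|e_i^{(2)}|^2 .
\]
By \eqref{esq} the expectation of this bound over $E_0\cap E_2$ is $\lesssim n/\Lambda$. So the sum is $o_P(\sqrt n)$. The third part is treated in the same way, conditioning on everything except family $2$, working on $E_0\cap E_1$, and using \eqref{bias} in place of \eqref{esq}.

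Let $\bar g=W_n^{-1}\sum_iw_ig_i$. Then $\bar Z-\bar g=W_n^{-1}\sum_iw_iD_i\xi_i=O_P(\Lambda n^{-1/2})$. Hence $\bar Z\bar Z\tr-\bar g\bar g\tr=o_P(n^{-1/2})$. We have shown that the matrix \eqref{Vhat} differs from $W_n^{-1}\sum_iw_ig_ig_i\tr-\bar g\bar g\tr$ by at most $n^{-2s/d+o(1)}+o_P(n^{-1/2})$. By \eqref{lin}, the distance of the latter matrix from $V$ is $\lesssim\delta^3$. Projection onto the positive semidefinite cone does not increase the distance to $V$. This proves \eqref{goal} and the theorem. \qed

\renewcommand{\theequation}{C\arabic{equation}}\setcounter{equation}{0}
\section*{Appendix C - Proof of Theorem~\ref{thm3}}

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Fix $\chi\in C^\infty(\RR^d)$ supported in $[-1,1]^d$ with $\sum_{k\in\mathbb Z^d}\chi^2(x-k)=1$. For $h$ with $1/h\in\mathbb N$ and $k\in\{0,\dots,1/h\}^d$ put $\chi_k(x)=\chi(x/h-k)$. In this appendix the \emph{cells} are the $h^{-d}$ cubes of side $h$ that partition $[0,1]^d$. On a cell, only the $\chi_k$ belonging to its vertices are nonzero, and their squares sum to one. The functions $\sum_k\zeta_k\chi_k$ and $\sum_k\zeta_k\chi_k^2$ have H\"older norm $\|\cdot\|_s$ at most $Kh^{-s}\max_k|\zeta_k|$.

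We use Le Cam's two-point method. Suppose two priors give the class probability $1-o(1)$, and their values of $C(\frac12,\frac12)$ are constants at least $2c\epsilon_n$ apart. If the two mixture laws are within total variation distance $1/4$, then the assertion holds.

\subsection*{C1: Proof of (a)}

We add a fast oscillation to the innovation density and hide its sign behind the unknown mean. Put
\[
\frac1h=\Big\lceil\Big(\frac{nR^2}{\log^2n}\Big)^{1/(2s+d)}\Big\rceil,\qquad
\varsigma=\frac{Rh^s}{\log n},\qquad \delta=\frac{\varsigma}{\log^2n},\qquad \alpha=\delta^{r-1}.
\]
Then $nh^d\varsigma^2\le1$, $\alpha\le\delta$ and $\delta^r\ge c\,\epsilon_n$. Under both priors $\sigma_1=\sigma_2=1$, $m_2=0$ and $m_1=m_\zeta=\sum_k\zeta_k\chi_k^2$, with independent $\zeta_k\sim N(0,\varsigma^2)$. With probability tending to one, $\max_k|\zeta_k|\le K\varsigma\sqrt{\log n}$, and then $\|m_\zeta\|_s\le R$. The two innovation densities are
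\[
f_\pm(y_1,y_2)=\varphi(y_1)\varphi(y_2)\big\{1\pm\alpha\sin(y_1/\delta)\sin y_2\big\}.
\]
Both have standard normal margins.

Let $I_\omega(z)=\int_{-\infty}^z\sin(\omega y)\varphi(y)\,dy$. The distribution functions are $\Phi(z_1)\Phi(z_2)\pm\alpha I_{1/\delta}(z_1)I_1(z_2)$. Integration by parts gives $\|I_\omega\|\le K/\omega$ and $\omega I_\omega(0)\to-\varphi(0)$ as $\omega\to\infty$. Also $I_1(0)\ne0$, because $\varphi$ decreases on $(0,\infty)$. So the two values of $C(\frac12,\frac12)$ differ by at least $c\,\alpha\delta=c\,\delta^r$.

For $\omega\ge1$ and $l\ge1$ we have $|I_\omega^{(l)}(y)|\le K_l\,\omega^{l-1}(1+|y|)^{l-1}\varphi(y)$. Hence, for every $l\ge0$, the derivatives of order $l$ of $(a,b)\mapsto I_\omega(a+(1+b)z)$ on $[-\frac12,\frac12]^2$ are $O(\omega^{l-1})$, uniformly in $z$. By interpolation the norm $\|\cdot\|_r$ of this function is $O(\omega^{r-1})$. Thus $\mathbf{(F_r)}$ holds with a constant depending only on $r$.

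We show that the total variation distance between the mixtures tends to zero. Condition on the covariates. With probability tending to one, every cell contains at most $2nh^d\le2/\varsigma^2$ of them, and we assume this. Given $\zeta$, the density of the responses is $\varphi_\zeta(y)\prod_AL_A^\pm$, where
\begin{align*}
\varphi_\zeta(y)&=\prod_i\varphi(y_{1i}-m_\zeta(X_i))\,\varphi(y_{2i}),\\
L_A^\pm&=\prod_{i:X_i\in A}(1\pm x_i),\qquad x_i=\alpha\sin\Big(\frac{y_{1i}-m_\zeta(X_i)}{\delta}\Big)\sin y_{2i}.
\end{align*}

\emph{Step 1: a positive expansion.} Let $\varpi=9^{-d}e^{-3}$. Under $\varphi_\zeta$ the $x_i$ are independent, centred and bounded by $\alpha$. Moreover $\alpha^2\,\#\{i:X_i\in A\}\le2/\log^4n$. Using $\log(1+x)\ge x-x^2$ for $|x|\le\frac12$ and Hoeffding's inequality, the probability under $\varphi_\zeta$ that $L_A^\pm<1-\varpi$ is at most $\epsilon=\exp(-c\log^4n)$.

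Put $Z_A^\pm=(L_A^\pm-1+\varpi)_+$. Under $\varphi_\zeta$ these variables are independent over $A$ and have means at most $\varpi+\epsilon$. Replace each $L_A^\pm$ by $\max\{L_A^\pm,1-\varpi\}=1-\varpi+Z_A^\pm$. This increases the density, and its total mass becomes at most $(1+\epsilon)^{n}$. So the density changes by $o(1)$ in $L^1$. Expanding the product and integrating over $\zeta$, the modified mixture density is $\sum_Sp_S^\pm$. Here $S$ runs over all sets of cells, and
\[
p_S^\pm(y)=(1-\varpi)^{h^{-d}-|S|}\ \mathsf E_\zeta\Big[\varphi_\zeta(y)\prod_{A\in S}Z_A^\pm\Big]\ge0 .
\]

\emph{Step 2: only small clusters matter.} Form a random set by including each cell independently with probability $\varpi$. The mass of $p_S^\pm$ is at most $(1+\epsilon/\varpi)^n=1+o(1)$ times the probability that this random set equals $S$. Call two cells adjacent if they share a vertex. A connected set of $l$ cells is the trace of a walk of at most $2l$ steps, so there are at most $h^{-d}9^{dl}$ such sets. Hence the random set has a component with at least $l=\lceil\log n\rceil$ cells with probability at most $ne^{-3l}\to0$. We may therefore discard all $S$ that have a component of more than $\log n$ cells.

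\emph{Step 3: changing the sign on one cluster.} Fix $y$ and a remaining set $S$. Give each component of $S$ a sign, and use that sign for its factors $Z_A^\pm$. Let $\mathcal K$ be one component and let $v$ be the indicator vector of the vertices of its cells. The function $m_v=\sum_kv_k\chi_k^2$ takes values in $[0,1]$. It equals one on $\mathcal K$, vanishes on the other cells of $S$, and is nonzero on at most $3^d\log n$ cells.

Write $\zeta=\zeta^\perp+tv$ with $\zeta^\perp\perp v$, and fix $\zeta^\perp$. As a function of $t$, the prior density times $\varphi_\zeta(y)$ is proportional to a normal density with inverse variance
\[
\varsigma_1^{-2}=|v|^2\varsigma^{-2}+\sum_im_v(X_i)^2\le K\varsigma^{-2}\log n .
\]
Thus $\varsigma_1^2\ge c\,\delta^2\log^3n$. The Fourier coefficients of this normal law, reduced modulo $2\pi\delta$, have moduli $\exp\{-l^2\varsigma_1^2/(2\delta^2)\}$, $l\in\mathbb Z$. So the reduced law has a density that is constant up to a factor $1+O(e^{-c\log^3n})$.

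The product $\prod_{A\in\mathcal K}Z_A^+$ is a nonnegative $2\pi\delta$-periodic function of $t$, and a shift by $\pi\delta$ turns it into $\prod_{A\in\mathcal K}Z_A^-$. The factors of the other components do not depend on $t$. Therefore changing the sign of $\mathcal K$ changes the integral over $t$, and hence the integral over $\zeta$, by a factor $1+O(e^{-c\log^3n})$.

Changing the signs of the at most $n$ components one at a time gives $p_S^+(y)=(1+o(1))\,p_S^-(y)$, uniformly in $y$ and $S$. Together with Steps 1 and 2, this shows that the total variation distance tends to zero. \qed

\subsection*{C2: Proof of (b) and (c)}

This is the familiar trade between a variance and a rough mean (Robins et al., 2009; Shen et al., 2020). As in Aronow and Lopatto (2026), we use bumps whose squares sum to one. We give the argument because we need both a uniform design and errors that are independent of the covariate.

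Under the null law, $m_j=0$, $\sigma_j=1$ and $\eps_i\sim N(0,I)$. For the alternative let $\zeta_k$ be independent random signs and $g_\zeta=\sum_k\zeta_k\chi_k$. This function is uniformly bounded, and on $[0,1]^d$ it has mean zero and second moment one. Let $v>0$ be small, with $v\le c_0R^2h^{2s}$. Put $m_1=m_2=\sqrt{v/2}\,g_\zeta$ and $\sigma_j^2=1-v/2$, and let $\eps_i$ be normal with correlation $\rho=-v/(2-v)$. For small $c_0$ all these laws belong to $\mathcal Q(s,r,R)$. The value of $C(\frac12,\frac12)$ changes from $\frac14$ to $\frac14+\arcsin(\rho)/(2\pi)$, that is, by at least $v/(4\pi)$.

Under both hypotheses $(Y_{1i}-Y_{2i})/\sqrt2$ is standard normal and independent of $X_i$ and of $(Y_{1i}+Y_{2i})/\sqrt2$. Given $X_i=x$, the latter variable has the law $N(0,1)$ under the null and $N(\sqrt v\,g,1-v)$, $g=g_\zeta(x)$, under the alternative. Let $f_g$ be the density of the second law. A Gaussian integral gives, for bounded $g,g'$,
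\begin{align*}
\int\frac{f_gf_{g'}}{\varphi}&=\frac1{\sqrt{1-v^2}}\exp\Big\{\frac{vgg'-v^2(g^2+g'^2)/2}{1-v^2}\Big\}\\
&=1+vgg'+\frac{v^2}2(g^2-1)(g'^2-1)+O(v^3).
\end{align*}
Let $\zeta'$ be an independent copy of $\zeta$. Let $\Psi(\zeta,\zeta')$ be the integral over $[0,1]^d$ of the two middle terms in the last line, with $g=g_\zeta(x)$ and $g'=g_{\zeta'}(x)$. Then $\E\Psi=0$, and changing one of the $O(h^{-d})$ signs changes $\Psi$ by at most $Kvh^d$. By the bounded differences inequality, the chi-square divergence $\mathcal D$ of the mixture from the null law satisfies
\begin{equation}\label{chi}
1+\mathcal D\le\E e^{n\Psi+Knv^3}\le\exp\big\{K(n^2v^2h^d+nv^3)\big\}.
\end{equation}
The total variation distance is at most $\sqrt{\mathcal D}/2$.

For (b), take $1/h=\lceil(nR^2)^{2/(4s+d)}\rceil$ and $v=c_1\min\{R^2h^{2s},n^{-1/3}\}$, with $c_1\le c_0$ small. Then $n^2v^2h^d\le c_1^2$ and $nv^3\le c_1^3$, so $\mathcal D\le1/4$. Since $v\ge c\,\epsilon_n$, (b) follows.

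For (c), let $s=d/4$ and $R=1$, and fix a small $t>0$. Take $1/h=\lceil(n/t^2)^{1/d}\rceil$ and $v=c_0h^{d/2}$, so that $\sqrt n\,v\to c_0t$. By \eqref{chi} the total variation distance is at most $Kt^2+o(1)$. Under the null law,
\[
\sqrt n\,\big(\Cor(\tfrac12,\tfrac12)-\tfrac14\big)=\frac1{\sqrt n}\sum_i\big(\ind\{\eps_{1i}\le0\}-\tfrac12\big)\big(\ind\{\eps_{2i}\le0\}-\tfrac12\big)+o_P(1),
\]
with limit law $N(0,\frac1{16})$. The score for $\rho$ at zero is $\eps_{1i}\eps_{2i}$, and $\sqrt n\rho\to-c_0t/2$. By Le Cam's third lemma the limit under the alternative is $N(-c_0t/(4\pi),\frac1{16})$, whatever $\zeta$ is.

Suppose $\check C_n$ were uniformly oracle equivalent. Then the probability of $\{\check C_n(\frac12,\frac12)\le\frac14\}$ would tend to $\frac12$ under the null law and to $\Phi(c_0t/\pi)$ under the mixture. This gives $\Phi(c_0t/\pi)-\frac12\le Kt^2$, which is false for small $t$. \qed

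\section*{Appendix D - Auxiliary results}

\begin{lemma}\label{lemcop}
Let $G$ be the empirical distribution function of $n$ points without ties in either coordinate. Let $H$ be a linear combination of empirical distribution functions whose coefficients sum to one. Then $\|\Cop(H)-\Cop(G)\|\le3\|H-G\|+2/n$.
\end{lemma}

\begin{proof}
Both functions vanish if $u_1u_2=0$, so let $u_1,u_2>0$. Put $e=\|H-G\|$, $y_j=H_j^{-1}(u_j)$ and $y_j'=G_j^{-1}(u_j)$. As $H_j$ is a right-continuous step function, $H_j(y_j-)<u_j\le H_j(y_j)$. Hence $u_j-e\le G_j(y_j)\le u_j+e+1/n$, while $u_j\le G_j(y_j')\le u_j+1/n$. It remains to use $|H(y)-G(y')|\le e+\sum_j|G_j(y_j)-G_j(y_j')|$.
\end{proof}

\begin{lemma}\label{lemmix}
Let $(X_i)$ be stationary and absolutely regular. Let $A_1,\dots,A_H$ be disjoint sets, and let $f_1,\dots,f_H$ take values in a Euclidean space, with $|f_a|\le\ind_{A_a}$. Then for all integers $N,\kappa\ge1$,
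\[
\sum_{a=1}^H\E\Big|\sum_{i=1}^N\big(f_a(X_i)-\E f_a(X_1)\big)\Big|\le2N\beta_\kappa+\sqrt{\kappa HN}.
\]
\end{lemma}

\begin{proof}
Let $\bar f_{ai}=\E[f_a(X_i)\mid X_l,\ l\le i-\kappa]$. The sum $\sum_a|\bar f_{ai}-\E f_a(X_1)|$ is at most twice the total variation distance between the conditional and the unconditional law of $X_i$. So its expectation is at most $2\beta_\kappa$. Along each residue class modulo $\kappa$, the variables $f_a(X_i)-\bar f_{ai}$ are martingale differences with second moments at most $\PP(X_1\in A_a)$. A class with $N'$ elements therefore contributes at most $\sum_a\{N'\,\PP(X_1\in A_a)\}^{1/2}\le\sqrt{HN'}$. Sum over the classes and apply the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
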